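\documentclass{article}

\usepackage[round]{natbib}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ip}[2]{\left\langle #1,\, #2 \right\rangle}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\clip}{clip}

\title{Medoids in Negative-Type Metrics: How Many Distances Are Needed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
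\maketitle

\begin{abstract}
When data is accessible only through pairwise distances, a clustering algorithm is judged by the number of distances it evaluates.
A classical algorithm of Indyk finds a $(1+\epsilon)$-approximate medoid (discrete $1$-median) of $n$ points using $O(n/\epsilon^2)$ distances.
We show that the optimal bound is $\Theta(n/\epsilon)$, in both queries and time, for distances of negative type.
This class includes $\ell_1$, $\ell_2$, squared $\ell_2$, Jaccard and Kendall--tau distances.
For $k$ medoids, we give a fixed-parameter approximation scheme that evaluates $O(nk\epsilon^{-1}\log n)$ distances, and we prove that $\Omega(nk/\epsilon)$ are necessary even in Euclidean space.
General metrics require $\Omega(nk/\epsilon^2)$ distances, so negative type improves the dependence on the accuracy quadratically.
Our algorithms use half of their queries to predict the distances, and the other half to sample the prediction error.
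They need no coordinates, and their query bounds do not depend on the dimension.
\end{abstract}

% ==================================================================
\section{Introduction}\label{sec:intro}

Medoid clustering represents a dataset by a few of its own points.
Formally, the input to the \emph{$k$-medoids problem} is a set $P$ of $n$ points, a distance function $d$, and an integer $1\le k\le n$.
The goal is to find a set $C\subseteq P$ of at most $k$ centers that minimizes
\[
  \cost(C,P):=\sum_{x\in P} d(x,C),
  \qquad\text{where } d(x,C):=\min_{c\in C}d(x,c).
\]
We write $\OPT$ for the minimum.
This is the discrete $k$-median problem when $d$ is a metric, and the discrete $k$-means problem when $d$ is a squared Euclidean distance.
For $k=1$ the optimal center is called the \emph{medoid}, or the point of highest closeness centrality.

Medoids are used when the points are objects that cannot be averaged, such as sets, rankings, or vectors known only through a kernel.
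An algorithm then learns about the input by querying distances $d(x,y)$, and querying all $n^2$ pairs is too expensive.
Every constant-factor approximation needs $\Omega(nk)$ queries~\citep{MP04}, so what remains is the dependence on the accuracy.
For $k=1$, \citet{Indyk99,Indyk00} obtained a $(1+\epsilon)$-approximation with $O(n/\epsilon^2)$ queries.
For general $k$, one can compute a coreset of $\tilde O(k/\epsilon^2)$ points~\citep{FL11} and query its distances to all of $P$, which takes $\tilde O(nk/\epsilon^2)$ queries.
Here $\tilde O$ hides factors logarithmic in $n$.

Both bounds pay the usual $\epsilon^{-2}$ for estimating an average by sampling.
Better coresets cannot remove this factor, because $\Omega(k/\epsilon^2)$ points are necessary even in Euclidean space~\citep{CLSS22}.
However, a coreset must preserve the cost of all centers in the ambient space, whereas we need only compare the $n$ input points.

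We exploit this freedom for a broad class of distances.
A distance $d$ is of \emph{negative type} if there is a map $\varphi$ into a Hilbert space $\Hsp$ such that
\begin{equation}\label{eq:negtype}
  \forall x,y\in P,\qquad d(x,y)=\norm{\varphi(x)-\varphi(y)}^2 .
\end{equation}
We do not require the triangle inequality.
The class contains squared Euclidean distances and the $\ell_p$ metrics for $1\le p\le2$, and hence the Hamming, Jaccard, Kendall--tau and tree metrics~\citep{Schoenberg38,DL97}.
Our goal is to determine how many queries these distances require when $\varphi$ is unknown.

\subsection{Our contribution}\label{sec:contribution}

Our first result improves Indyk's bound by a factor of $1/\epsilon$, with no logarithmic loss.
Running times count each query and each arithmetic operation as one step.

\begin{theorem}[One medoid]\label{thm:one}
There is a randomized algorithm that, given $\epsilon\in(0,1/2)$ and query access to a distance of negative type on $n$ points, runs in time $O(n/\epsilon)$ and returns, with probability at least $2/3$, a point of cost at most $(1+\epsilon)\OPT$.
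\end{theorem}

The same estimator approximates the costs of all $n$ points in time $O(n\epsilon^{-1}\log n)$; see Appendix~\ref{app:applications}.
Table~\ref{tab:comparison} compares our bounds with earlier ones.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Distance & Centers & Queries & Reference \\
\hline
general metric & $1$ & $O(n/\epsilon^2)$ & \citet{Indyk99,Indyk00} \\
general metric & $k$ & $\tilde O(nk/\epsilon^2)$ & via \citet{FL11} \\
general metric & $k$ & $\Omega(nk/\epsilon^2)$ & Theorem~\ref{thm:lower}\ref{it:lbgen} \\
\hline
negative type & $1$ & $O(n/\epsilon)$ & Theorem~\ref{thm:one} \\
negative type & $k$ & $O(nk\epsilon^{-1}\log n)$ & Theorem~\ref{thm:many} \\
$\ell_1$, $\ell_2$, squared $\ell_2$ & $k$ & $\Omega(nk/\epsilon)$ & Theorem~\ref{thm:lower}\ref{it:lbneg} \\
\hline
\end{tabular}
\caption{Distance queries for a $(1+\epsilon)$-approximation of $k$-medoids with constant success probability.}
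\label{tab:comparison}
\end{table}

We next show that this bound is optimal, and that the assumption of negative type cannot be dropped.
The second item is a standard bandit argument, which we include for comparison.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $k\ge1$ and $\epsilon\in(0,10^{-3}]$.
Suppose that an algorithm makes at most $q$ queries and returns, with probability at least $2/3$, a $(1+\epsilon)$-approximation for $k$-medoids on $n$ points.
\begin{enumerate}[label=(\roman*),nosep]
\item\label{it:lbneg} If it works for any one of the $\ell_1$, $\ell_2$ and squared $\ell_2$ distances in all dimensions, and $n\ge 2k/\epsilon$, then $q=\Omega(nk/\epsilon)$.
\item\label{it:lbgen} If it works for all metrics, $n$ is even, and $n\ge c_0k\epsilon^{-2}\log n$ for a large absolute constant $c_0$, then $q=\Omega(nk/\epsilon^2)$.
\end{enumerate}
\end{theorem}

Our last result matches the first lower bound for every $k$, up to a factor $O(\log n)$ that we do not know how to remove.

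\begin{theorem}[$k$ medoids]\label{thm:many}
There is a randomized algorithm that, given $k$, $\epsilon\in(0,1/2)$ and query access to a distance of negative type on $n\ge2$ points, makes $O(nk\epsilon^{-1}\log n)$ queries, runs in time $2^{\poly(k/\epsilon)}\,n\log^2n$, and returns, with probability at least $2/3$, a set of at most $k$ input points of cost at most $(1+\epsilon)\OPT$.
\end{theorem}

The closest earlier result concerns kernel $k$-means with \emph{unrestricted} centers, where the output is a partition.
Its query complexity is $\tilde\Theta(nk/\epsilon)$, by \citet{MM17} and \citet{FWY19}.
The upper bound there replaces the kernel matrix by an approximation of rank $\tilde O(k/\epsilon)$.
This suffices because each center is a centroid, and a centroid is close to the subspace that is kept.
A medoid may be far from that subspace, and its discarded component still affects its cost.
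In particular, their problem is trivial for $k=1$, while ours is not.

\subsection{Technical overview}

\paragraph{Upper bound for $k=1$ (Theorem~\ref{thm:one}).}
By \eqref{eq:negtype}, the cost of a center $c$ is determined by its norm and by the inner product $\ip{c}{\mu}$, where $\mu$ is the mean of the embedded points.
\citet{CK26} use this observation to show that a uniform sample of $O(\epsilon^{-2})$ points preserves the approximate order of all centers.
We apply their theorem first.
It leaves us with $n$ candidates to evaluate against $O(\epsilon^{-2})$ points, and we can afford only $O(1/\epsilon)$ queries per candidate.

We draw $r=O(1/\epsilon)$ random \emph{pivots}, and split each candidate into a linear combination of pivots and a residual.
The inner products of the pivots with $\mu$ are computed exactly, once for all candidates.
A potential argument shows that the inner product of the residual with a random data point has variance $O(1/r)$.
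Another $r$ samples therefore estimate the contribution of the residual with error $O(1/r)$.

The variance bound holds only in expectation, and enforcing it for all candidates would cost a factor $\log n$.
We use it only for the true medoid.
Any other candidate, whatever its variance, has a constant probability of not being underestimated by more than $O(1/r)$.
This is enough to discard a constant fraction of the candidates in each round.

\paragraph{Lower bounds (Theorem~\ref{thm:lower}).}
Half of the points form $\Theta(k/\epsilon)$ groups, and the other half are candidate centers that all look alike.
Each of $k$ hidden candidates is slightly closer to one group, and is recognized only when it is queried against that group.
A good solution must contain most of them, so a constant fraction of all candidate--group pairs must be queried.
In a general metric, a hidden candidate can instead spread its advantage over random distances, where it is masked by sampling noise.
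The proofs appear in Appendix~\ref{app:lower}.

\paragraph{Upper bound for $k>1$ (Theorem~\ref{thm:many}).}
The cost is no longer linear in a center, so we use the pivots to predict every individual distance.
We compute the predicted cost of a solution exactly, and correct it by sampling.
The difficulty is that the correction may have large variance.
This happens when a heavy, tight cluster is served by many distant centers that have large residuals.

We therefore give every center a \emph{budget}, which limits the points it may serve, and require the budgets to sum to $O(k)$.
The variance is then $O(\epsilon)$ for every solution that respects its budgets.
The main step is to show that an optimal solution admits such budgets.
If a center serves a heavy, tight cluster from far away, then moving it into that cluster would pay off, unless its own cluster is heavy or expensive enough to cover the budget.
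The proof appears in Appendix~\ref{app:many}.

\subsection{Related work}

Bandit and pruning algorithms find the exact medoid with few queries under assumptions on the input~\citep{BKNZT18,NF17}.
Deterministic algorithms in general metrics obey a tradeoff between queries and approximation ratio~\citep{Chang15}.
\citet{CCK15} estimate all distance sums in a general metric from $O(\epsilon^{-2}\log n)$ sampled points.
Our elimination rounds are in the spirit of median elimination~\citep{EMM06}.

Integrating an approximation exactly and sampling only the remainder is the classical method of control variates.
It gives faster rates for integration in reproducing kernel spaces~\citep{OGC17,Bach17}, and it improves $\epsilon^{-2}$ to $\epsilon^{-1}$ in trace estimation~\citep{MMMW21}.
Our approximation is the average of randomized Kaczmarz iterates~\citep{SV09}, analyzed as in online least squares~\citep{CLW96}.
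Discrepancy methods also attain the rate $\epsilon^{-1}$ for kernel sums, up to logarithmic or dimension-dependent factors~\citep{PT20,DM24,CKW24}.
Combined with \eqref{eq:negtype}, they offer another route to the case $k=1$ up to logarithms, although we have not seen this stated.
They rely on linearity, which fails for $k>1$.

Fixed-parameter approximation schemes for discrete Euclidean clustering are known~\citep{ABB23}; the new feature of Theorem~\ref{thm:many} is its query bound.
General metrics admit no such scheme under Gap-ETH when the candidate centers are given separately~\citep{CGKLL19}.

% ==================================================================
\section{Preliminaries}\label{sec:prelim}

Except in the lower bounds, we identify each point with its image under $\varphi$, so that $d(x,y)=\norm{x-y}^2$.
The vectors appear only in the analysis.
For all points,
\begin{align}
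  d(x,z)&\le 2d(x,y)+2d(y,z), \label{eq:triangle}\\
  2\ip{x-x'}{y-y'}&=d(x,y')+d(x',y)-d(x,y)-d(x',y'). \label{eq:polar}
\end{align}
The second identity lets an algorithm evaluate inner products of differences.
If a multiset $Q$ has mean $\mu$, then $\cost(c,Q)=\abs{Q}\norm{c-\mu}^2+\cost(\mu,Q)$ for every $c\in\Hsp$.
Averaging over $c\in Q$ shows that a uniformly random $a\in Q$ satisfies $\E\cost(a,Q)=2\cost(\mu,Q)$.
By Markov's inequality, with probability at least $0.9$,
\begin{equation}\label{eq:anchor}
  \forall c\in\Hsp,\qquad \cost(a,Q)\le 20\cost(c,Q).
\end{equation}

We use the following result to reduce the number of points that must be served.

\begin{theorem}[{\citealp[Theorem~1.1]{CK26}}]\label{thm:stable}
Let $P\subset\Hsp$ be finite, $\epsilon\in(0,1/10)$ and $\delta>0$.
With probability at least $1-\delta$, a uniform sample $Q$ of suitable size $O(\epsilon^{-2}\delta^{-1})$ has the following property.
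For all $c_1,c_2\in\Hsp$, if $\cost(c_1,Q)\le(1+\delta\epsilon)\cost(c_2,Q)$ then $\cost(c_1,P)\le(1+8\epsilon)\cost(c_2,P)$.
\end{theorem}

We also need a small-deviation bound that does not depend on the variance.
It is an instance of the fourth moment method~\citep{Berger97}.

\begin{claim}\label{cl:small}
Let $\bar Y$ be the average of $s$ i.i.d.\ variables that have mean zero and absolute value at most $b>0$.
Then $\Pr[\bar Y>-2b/s]\ge1/16$.
\end{claim}

\begin{proof}
Let $X=s\bar Y$ and $\rho^2=\E X^2$.
If $\rho\le b$, then $\Pr[X\le-2b]\le1/4$ by Chebyshev's inequality.
Otherwise $\E X^4\le3\rho^4+b^2\rho^2\le4\rho^4$, and H\"older's inequality gives $\E\abs{X}\ge\rho^3/\sqrt{\E X^4}\ge\rho/2$.
Since $X$ has mean zero, $\E\max(X,0)\ge\rho/4$.
By Cauchy--Schwarz, $\Pr[X>0]\ge(\rho/4)^2/\rho^2=1/16$.
\end{proof}

% ==================================================================
\section{Upper bound for \texorpdfstring{$k=1$}{k=1}}\label{sec:one}

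\subsection{Reducing the variance with pivots}

Let $\xi$ be a finitely supported random vector with $\norm{\xi}\le1$, and let the \emph{pivots} $\xi_1,\dots,\xi_r$ be independent copies of it.
Define linear maps
\[
  \Pi_tv:=v-\ip{v}{\xi_t}\xi_t,
  \qquad
  M:=\frac1r\sum_{t=0}^{r-1}\Pi_t\cdots\Pi_1,
\]
where the empty product is the identity.
We call $Mv$ the \emph{residual} of $v$, and set $\sigma^2(v):=\E_\xi\ip{Mv}{\xi}^2$.
This expectation is over a fresh copy of $\xi$, so $\sigma^2(v)$ is a function of the pivots.

\begin{lemma}\label{lem:pivots}
For every fixed $v\in\Hsp$ and $\tau>0$:
\begin{enumerate}[label=(\roman*),nosep]
\item\label{it:norm} $\norm{Mv}\le\norm{v}$;
\item\label{it:mean} $\E\,\sigma^2(v)\le\norm{v}^2/r$;
\item\label{it:tail} $\sigma^2(v)\le2(1+\tau)\norm{v}^2/r$ with probability at least $1-e^{-\tau}$;
\item\label{it:compute} $v-Mv$ and $v-M^{\top}v$ are linear combinations of the pivots, and their coefficients can be computed in time $O(r^2)$ from the numbers $\ip{v}{\xi_t}$ and $\ip{\xi_t}{\xi_{t'}}$.
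\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, assume $\norm{v}=1$.
Let $v_0=v$, $v_t=\Pi_tv_{t-1}$ and $X_t=\ip{v_{t-1}}{\xi_t}^2$.
Then
\[
  \norm{v_t}^2=\norm{v_{t-1}}^2-(2-\norm{\xi_t}^2)X_t\le\norm{v_{t-1}}^2-X_t .
\]
This gives \ref{it:norm}, and also $\sum_{t=1}^rX_t\le1$.
Let $m_t=\E[X_t\mid\xi_1,\dots,\xi_{t-1}]=\E_\xi\ip{v_{t-1}}{\xi}^2$.
Since $Mv$ is the average of $v_0,\dots,v_{r-1}$, convexity gives $\sigma^2(v)\le\frac1r\sum_{t=1}^rm_t$.
Item \ref{it:mean} follows from $\E\sum_tm_t=\E\sum_tX_t\le1$.

For \ref{it:tail}, use $e^{-x}\le1-x/2$ on $[0,1]$ to get $\E[e^{-X_t}\mid\xi_1,\dots,\xi_{t-1}]\le e^{-m_t/2}$.
Hence $\E\exp\sum_t(m_t/2-X_t)\le1$, and so $\E\exp(\frac12\sum_tm_t)\le e$.
Now apply Markov's inequality.

For \ref{it:compute}, each $v_t$ equals $v$ plus a combination of pivots, and its coefficients follow from those of $v_{t-1}$ in time $O(r)$.
For the transpose, set $z_{r-1}=v$ and $z_{t-1}=v+\Pi_tz_t$, so that $M^\top v=z_0/r$.
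Each $z_t$ equals $(r-t)v$ plus a combination of pivots, and each step again takes time $O(r)$.
\end{proof}

\subsection{An estimator for the cost}\label{sec:estimator}

Fix a multiset $Q$ of $m\le n$ points of $P$, and an \emph{anchor} $a\in Q$ with $\cost(a,Q)>0$.
Query all distances to $a$.
Translate and scale so that $a=0$ and $\cost(a,Q)=m$.
All norms are now known, and by \eqref{eq:polar} the inner product of two points costs one query.
With $\mu$ the mean of $Q$, define
\[
  f(c):=\frac{\cost(c,Q)}{m}=1+\norm{c}^2-2\ip{c}{\mu}.
\]
The weights $\omega_x:=(1+\norm{x}^2)/2$ sum to $m$ over $Q$.
Let $\xi$ equal $x/\omega_x$ with probability $\omega_x/m$.
Then $\norm{\xi}\le1$ and $\E\xi=\mu$, so $\norm{\mu}\le1$.

Draw $r$ pivots, and let $\hat\mu$ be the average of $s\ge r$ further independent copies of $\xi$.
Our estimate of $f(c)$ is
\begin{equation}\label{eq:estimator}
  \hat f(c):=1+\norm{c}^2-2\ip{c-Mc}{\mu}-2\ip{Mc}{\hat\mu}.
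\end{equation}

\begin{claim}\label{cl:error}
Conditioned on the pivots, $\hat f(c)-f(c)$ is an average of $s$ i.i.d.\ variables that have mean zero and absolute value at most $4\norm{c}$.
Unconditionally, $\E(\hat f(c)-f(c))^2\le4\norm{c}^2/(rs)$.
\end{claim}

\begin{proof}
We have $\hat f(c)-f(c)=2\ip{Mc}{\mu-\hat\mu}$, which is an average of copies of $2\ip{Mc}{\mu-\xi}$.
This variable has absolute value at most $4\norm{c}$ by Lemma~\ref{lem:pivots}\ref{it:norm}, and variance at most $4\sigma^2(c)$.
Apply Lemma~\ref{lem:pivots}\ref{it:mean}.
\end{proof}

\begin{claim}\label{cl:time}
The pivots can be preprocessed in time $O(rm+r^2)$.
Afterwards, drawing $\hat\mu$ and computing $\hat f(c)$ for all $c$ in a set $L\subseteq P$ takes time $O((r+\abs{L})s)$.
\end{claim}

\begin{proof}
The preprocessing computes all $\ip{\xi_t}{\mu}$ and $\ip{\xi_t}{\xi_{t'}}$, and builds an alias table for sampling $\xi$ in constant time.
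Rewrite \eqref{eq:estimator} as
\[
  \hat f(c)=1+\norm{c}^2-2\ip{c}{z},
  \qquad
  z:=\hat\mu+(I-M^\top)(\mu-\hat\mu).
\]
Computing all $\ip{\xi_t}{\hat\mu}$ takes time $O(rs)$.
Lemma~\ref{lem:pivots}\ref{it:compute} then expresses $z$ as a combination of at most $r+s$ points, in time $O(r^2)$.
Each $\ip{c}{z}$ takes time $O(s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

We first solve the problem for the multiset $Q$, with all of $P$ as candidates.

\begin{lemma}\label{lem:eliminate}
Let $\epsilon\in[1/n,1)$.
In expected time $O(n/\epsilon+m\log n)$, one can find a point $c\in P$ that satisfies $\cost(c,Q)\le(1+\epsilon)\min_{c'\in P}\cost(c',Q)$ with probability at least $0.89$.
\end{lemma}

\begin{proof}
Choose the anchor $a\in Q$ uniformly, and return it if $\cost(a,Q)=0$.
Otherwise normalize as in Section~\ref{sec:estimator}.
Set $\eta=\epsilon/40$ and $r=\lceil100/\eta\rceil$, and draw the pivots once.
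Initialize $L=\{c\in P:\norm{c}\le2\}$.
Let $B$ denote the smallest value of $f$ evaluated so far, initially $f(a)=1$.
For $j=1,2,\dots$, as long as $\abs{L}>r$, perform the following round.
\begin{enumerate}[nosep]
\item Pick $c_j\in L$ uniformly, evaluate $f(c_j)$ exactly, and update $B$.
\item Draw a fresh $\hat\mu$ from $s_j=rj^2$ samples, and let $\hat f_j$ be the resulting estimator.
\item Remove from $L$ every $c$ with $\hat f_j(c)>B-\eta$.
\end{enumerate}
Finally, evaluate $f$ exactly on the rest of $L$, and return the best point evaluated.

\emph{Correctness.}
Let $c^*$ minimize $f$ over $P$.
If $\norm{c}>2$ then $f(c)>1=f(a)$, so $c^*$ starts in $L$.
By \eqref{eq:anchor}, $f(c^*)\ge1/20$ with probability at least $0.9$.
Think of the samples for all rounds as drawn in advance.
Claim~\ref{cl:error} and Chebyshev's inequality give
\[
  \Pr\bigl[\exists j:\ \hat f_j(c^*)>f(c^*)+\eta\bigr]
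  \le\sum_{j\ge1}\frac{16}{r^2j^2\eta^2}<0.01 .
\]
Suppose that neither failure occurs.
If $c^*$ is never removed, it is evaluated at the end.
If it is removed in round $j$, then at that moment
\[
  B<\hat f_j(c^*)+\eta\le f(c^*)+2\eta\le(1+\epsilon)f(c^*).
\]

\emph{Running time.}
Condition on everything up to step~1 of round $j$, and let $c\in L$ satisfy $f(c)\ge f(c_j)$.
By Claim~\ref{cl:error} and Claim~\ref{cl:small} with $b=8$, with probability at least $1/16$,
\[
  \hat f_j(c)>f(c)-16/s_j\ge B-\eta,
\]
and then $c$ is removed.
In expectation over $c_j$, at least half of $L$ satisfies $f(c)\ge f(c_j)$.
Let $\ell_j$ be the size of $L$ at the start of round $j$, or $0$ if that round is not executed.
It follows that $\E\ell_j\le n(31/32)^{j-1}$, so the expected number of rounds is $O(\log n)$.

An executed round has $\ell_j>r$, so by Claim~\ref{cl:time} it takes time $O(m+\ell_jrj^2)$.
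The expected total is $O(m\log n+nr)$.
The preprocessing and the final evaluation take time $O(n+rm+r^2)=O(n/\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If $\epsilon<160/n$, query all pairs.
Otherwise, draw $Q$ as in Theorem~\ref{thm:stable} with parameters $\epsilon/8$ and $\delta=1/20$, or take $Q=P$ if that sample would be larger than $P$.
Run Lemma~\ref{lem:eliminate} with accuracy $\epsilon/160$.
Theorem~\ref{thm:stable}, with $c_2$ the medoid of $P$, shows that the output has cost at most $(1+\epsilon)\OPT$ with probability at least $0.84$.

Since $m\le\min\{n,O(\epsilon^{-2})\}$, we have $m=O(\sqrt n/\epsilon)$, and hence $m\log n=O(n/\epsilon)$.
Stopping the algorithm at ten times its expected-time bound adds at most $0.1$ to the failure probability.
\end{proof}

\appendix

% ==================================================================
\section{Lower bounds}\label{app:lower}

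Both instances consist of \emph{facilities} and \emph{clients}; these are only names, and every point may be a center.
A uniformly random tuple of distinct facilities $f_1,\dots,f_k$ is \emph{special}.
In each case we show that a $(1+\epsilon)$-approximation contains more than $k/2$ special facilities, and then bound the probability of finding any one of them.
By averaging, we may assume that the algorithm is deterministic and succeeds with probability at least $2/3$ over the instance.

\begin{proof}[Proof of Theorem~\ref{thm:lower}\ref{it:lbneg}]
Let $h=\lfloor k/(30\epsilon)\rfloor$ and $g=\lfloor n/(2h)\rfloor$.
The assumptions give $33k\le h\le n/60$, and hence $g\ge30$ and $hg\ge0.48n$.
There are $h$ groups of $g$ clients each, and $F=n-hg\ge n/2$ facilities.
Choose a uniformly random tuple of distinct groups $j_1,\dots,j_k$.

All points are $0/1$ vectors, and every group has a coordinate of its own.
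A client has ones in the coordinate of its group and in two private coordinates.
An ordinary facility has a single one, in a private coordinate.
The special facility $f_i$ has a single one, in the coordinate of group $j_i$.
Thus two facilities are at Hamming distance $2$, and two clients are at Hamming distance $4$ or $6$.
A facility and a client are at Hamming distance $4$, except that $f_i$ is at Hamming distance $2$ from group $j_i$.
The actual distance is $\psi$ of the Hamming distance, where $\psi(t)=t$ for $\ell_1$ and squared $\ell_2$, and $\psi(t)=\sqrt t$ for $\ell_2$.
In all cases $\Delta:=\psi(4)-\psi(2)\ge0.29\,\psi(4)$.

Let $T=F\psi(2)+hg\,\psi(4)$.
Choosing the special facilities shows that $\OPT\le T-kg\Delta\le n\psi(4)$.
A solution with $k'$ special facilities costs at least $T-k'g\Delta-k\psi(4)$, where the last term accounts for the centers themselves.
If $k'\le k/2$, its cost exceeds $\OPT$ by at least
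\[
  k\psi(4)(0.145g-1)\ge0.11\,kg\,\psi(4)\ge0.05\,\frac kh\,n\psi(4)>\epsilon\OPT .
\]
The expected number of special facilities in the output is therefore at least $k/3$.

Fix $i$ and condition on all pairs $(f_{i'},j_{i'})$ with $i'\ne i$.
Then $(f_i,j_i)$ is uniform over $(F-k+1)(h-k+1)\ge Fh/2$ possibilities.
Consider the run on the instance in which $f_i$ is ordinary; this run does not depend on $(f_i,j_i)$.
The actual run differs from it only if it queries $f_i$ against a client of group $j_i$.
Hence the output contains $f_i$ with probability at most
\[
  \frac{2q}{Fh}+\frac{k}{F-k+1}\le\frac{2q}{Fh}+0.002 .
\]
Summing over $i$ gives $q\ge Fh/7=\Omega(nk/\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\ref{it:lbgen}]
There are $N=n/2$ facilities and $N$ clients.
Two facilities are at distance $1$, and two clients are at distance $2$.
Let $p=1/(2k)$, $\gamma=100\epsilon$ and $p'=(1+\gamma)p$.
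Independently for each facility and client, their distance is $1$ with probability $p$ if the facility is ordinary and $p'$ if it is special, and is $2$ otherwise.
All nonzero distances lie in $[1,2]$, so this is a metric.

For a set $C$ of at most $k$ facilities, let $U(C)$ be the fraction of clients that are at distance $2$ from every member of $C$.
By Hoeffding's inequality and the assumption on $n$, with probability at least $0.99$ every $U(C)$ is within $\epsilon$ of its mean.
For the special set, the mean is $u=(1-p')^k\ge0.45$.
For a set with $k'\le k/2$ special facilities, the mean is at least
\[
  u\Bigl(\frac{1-p}{1-p'}\Bigr)^{k-k'}\ge u(1+\gamma p)^{k-k'}\ge u(1+\gamma/4)\ge u+11\epsilon .
\]
The special set costs at most $N(2+u+\epsilon)$.
A solution whose facilities form the set $C$ costs at least $N(2+U(C))-2k$.
If $k'\le k/2$, the difference is at least $9\epsilon N-2k>3\epsilon N\ge\epsilon\OPT$.
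The expected number of special facilities in the output is therefore at least $0.32k$.

Fix $i$ and condition on all $f_{i'}$ with $i'\ne i$.
Consider the reference distribution in which only these $k-1$ facilities are special.
Let $q_f$ be the expected number of clients queried against a facility $f$ under this distribution, so that $\sum_fq_f\le q$.
The Kullback--Leibler divergence from $\mathrm{Ber}(p)$ to $\mathrm{Ber}(p')$ is at most $(p'-p)^2/(p'(1-p'))\le3\gamma^2p$.
By the chain rule, the divergence from the reference transcript to the transcript with $f$ also special is at most $3\gamma^2pq_f$.
Pinsker's and Jensen's inequalities now show that the output contains $f_i$ with probability at most
\[
  \frac{k}{N-k+1}+\sqrt{\frac{3\gamma^2pq}{2(N-k+1)}} .
\]
Summing over $i$ gives $q=\Omega(N/(\gamma^2p))=\Omega(nk/\epsilon^2)$.
\end{proof}

% ==================================================================
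\section{Upper bound for \texorpdfstring{$k>1$}{k>1}}\label{app:many}

This section proves Theorem~\ref{thm:many}.
In Section~\ref{sec:preprocess} we compute a rough solution and reduce the number of points to be served.
In Section~\ref{sec:plans} we introduce budgets and show that an optimal solution respects them.
Section~\ref{sec:predict} uses the pivots to predict distances, and Section~\ref{sec:correct} corrects the prediction by sampling.
Section~\ref{sec:search} searches for the best solution without further queries.

\subsection{Preprocessing}\label{sec:preprocess}

We use two known results on Euclidean $k$-means.
They apply here because a finite subset of $\Hsp$ is isometric to a subset of a Euclidean space.

The first is that $D^2$-sampling picks $O(k)$ points $A'\subseteq P$ whose cost, with constant probability, is at most $20$ times the optimal $k$-means cost~\citep{ADK09}.
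It needs only the distances to the sampled points, which amount to $O(nk)$ queries.
Taking the best of a constant number of runs, we have $\cost(A',P)\le20\OPT$ with probability at least $0.99$.
Let $A$ be the best subset of $A'$ of size at most $k$, found by enumeration.
To bound its cost, move each optimal center $c$ to its nearest point in $A'$.
By \eqref{eq:triangle}, a point $x$ served by $c$ then pays at most $6d(x,c)+4d(x,A')$.
Hence $\cost(A,P)\le86\OPT$.

The second is that sensitivity sampling from a constant-factor solution yields a coreset whose size does not depend on $n$ or on the dimension~\citep{BCPSS24}.
Namely, using only the distances to $A$, we can draw a set $S\subseteq P$ of $\poly(k/\epsilon)$ points with weights $w_x>0$ such that, with probability at least $0.99$, every $C\subseteq\Hsp$ with $1\le\abs{C}\le k$ satisfies
\begin{equation}\label{eq:coreset}
  \cost(C,S):=\sum_{x\in S}w_x\,d(x,C)\in(1\pm\epsilon)\cost(C,P).
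\end{equation}
We condition on both events, and call the points of $S$ \emph{clients}.
Let $\OPT_S$ be the minimum of $\cost(C,S)$ over $C\subseteq P$ with $\abs{C}\le k$, and let $W:=\cost(A,S)$.
Since $\epsilon<1/2$,
\begin{equation}\label{eq:W}
  \OPT_S\le W\le258\OPT_S .
\end{equation}
If $W=0$ we return $A$, so assume $W>0$.

For $x\in P$, let $a_x$ be a nearest point of $A$, and set $u_x:=x-a_x$.
For $a\in A$, let $S_a:=\{x\in S:a_x=a\}$, with total weight $n_a$ and cost $W_a:=\sum_{x\in S_a}w_x\norm{u_x}^2$.
Define the \emph{scale} of a client $x\in S_a$, and the total scale, by
\begin{equation}\label{eq:scale}
  \omega_x:=\norm{u_x}^2+\frac{W_a+W/k}{n_a},
  \qquad
  \Lambda:=\sum_{x\in S}w_x\omega_x\le3W .
\end{equation}

\subsection{Budgets and plans}\label{sec:plans}

Throughout, $K:=267$.

\begin{definition}\label{def:plan}
A \emph{plan} consists of centers $c_1,\dots,c_k\in P$, positive integer \emph{budgets} $b_1,\dots,b_k$ with $\sum_jb_j\le Kk$, and sets $T_1,\dots,T_k$ whose union is $S$, such that
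\begin{equation}\label{eq:allowed}
  \forall j\ \ \forall x\in T_j,\qquad\norm{u_{c_j}}^2\le b_j\,\omega_x .
\end{equation}
Its \emph{value} is $G:=\sum_{x\in S}w_x\,g(x)$, where $g(x):=\min\{d(x,c_j):x\in T_j\}$.
A plan is \emph{maximal} if each $T_j$ contains all the clients that \eqref{eq:allowed} permits.
\end{definition}

The value of a plan is at least the cost of its centers on $S$.
Enlarging the sets $T_j$ until the plan is maximal does not increase the value.

Fix centers $c_1^*,\dots,c_k^*\in P$ that attain $\OPT_S$, and let $T_1^*,\dots,T_k^*$ be a partition of $S$ by nearest center.

\begin{lemma}\label{lem:budget}
There are budgets $b_1^*,\dots,b_k^*$ that make these centers and sets a plan.
Its value is $\OPT_S$.
\end{lemma}

\begin{proof}
Let $\Phi_j:=\sum_{y\in T_j^*}w_y\bigl(d(y,c_j^*)+d(y,A)\bigr)$, so that $\sum_j\Phi_j=\OPT_S+W\le2W$.
We show that every $x\in T_j^*$ satisfies
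\begin{equation}\label{eq:ratio}
  \frac{\|u_{c_j^*}\|^2}{\omega_x}\le202+\frac{32k\,\Phi_j}{W}.
\end{equation}
Rounding the right-hand side up then gives budgets that sum to at most $203k+64k=Kk$.

Write $c=c_j^*$, $a=a_x$ and $D=d(x,c)$.
By \eqref{eq:triangle}, $\norm{u_c}^2\le d(c,a)\le2D+2\omega_x$.
This proves \eqref{eq:ratio} if $D\le100\,\omega_x$.
So assume $D>100\,\omega_x$, in which case $\norm{u_c}^2\le2.02D$.

Let $R:=\{y\in S_a:\norm{u_y}^2\le2W_a/n_a\}$.
By Markov's inequality, $R$ has weight at least $n_a/2$.
Every $y\in R$ satisfies
\[
  \norm{y-x}\le\norm{u_y}+\norm{u_x}\le(\sqrt2+1)\sqrt{\omega_x}\le\sqrt D/4 .
\]
Since $c$ is a nearest optimal center to $x$, the Hilbert distance from $y$ to every optimal center is at least $3\sqrt D/4$.

Replace the center $c$ by $x$, and reassign all of $R\cup T_j^*$ to $x$.
Each $y\in R$ saves at least $9D/16-D/16=D/2$ per unit of weight.
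By \eqref{eq:triangle}, each $y\in T_j^*\setminus R$ loses at most $d(y,c)+2D$ per unit of weight.
The new solution cannot be better than the optimum.
Writing $t$ for the weight of $T_j^*$, we get
\[
  n_aD/4\le\Phi_j+2Dt .
\]
Hence $n_aD\le8\Phi_j$ or $t\ge n_a/16$.
In the first case, $n_a\norm{u_c}^2\le17\,\Phi_j$.
In the second case, sum the inequality $\norm{u_c}^2=d(c,A)\le2d(y,c)+2d(y,A)$ over $y\in T_j^*$ with weights.
This gives $t\norm{u_c}^2\le2\Phi_j$, and so $n_a\norm{u_c}^2\le32\,\Phi_j$.
In both cases \eqref{eq:ratio} follows from $\omega_x\ge W/(kn_a)$.
\end{proof}

\subsection{Predicted distances}\label{sec:predict}

Set $\eta:=\epsilon/6200$, $\tau:=\ln(20n)$ and $r:=\lceil8(1+\tau)Kk/\eta\rceil$.
Let $\pi$ be the distribution on $S$ given by $\pi(x)=w_x\omega_x/\Lambda$.
Let $\xi=u_x/\sqrt{\omega_x}$ for $x\sim\pi$, and note that $\norm{\xi}\le1$.
Draw $r$ pivots from this distribution, and query the distances from the corresponding clients to all of $P$.
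With $M$ as in Lemma~\ref{lem:pivots}, define for $x\in S$ and $c\in P$
\[
  Z(x,c):=2\ip{u_x}{Mu_c},
  \qquad
  \tilde d(x,c):=d(x,c)+Z(x,c).
\]

\begin{claim}\label{cl:known}
Each $\tilde d(x,c)$ can be computed in time $O(r^2)$ without further queries.
\end{claim}

\begin{proof}
By \eqref{eq:polar},
\[
  \tilde d(x,c)=d(x,a_c)+d(a_x,c)-d(a_x,a_c)-2\ip{u_x}{u_c-Mu_c}.
\]
The first three terms are distances to $A$.
Again by \eqref{eq:polar}, $\ip{u_y}{\xi_t}$ is known for every $y\in P$ and every pivot $\xi_t$.
The last term is then given by Lemma~\ref{lem:pivots}\ref{it:compute}.
\end{proof}

For a plan, define the predicted distances and the normalized errors
\[
  \tilde g(x):=\min\{\tilde d(x,c_j):x\in T_j\},
  \qquad
  Y(x):=\frac{g(x)-\tilde g(x)}{\omega_x}.
\]
Its value can then be written as
\begin{equation}\label{eq:split}
  G=\sum_{x\in S}w_x\,\tilde g(x)+\Lambda\,\E_{x\sim\pi}Y(x).
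\end{equation}

\begin{lemma}\label{lem:variance}
With probability at least $0.95$ over the pivots, every plan satisfies $\E_{x\sim\pi}Y(x)^2\le\eta$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pivots}\ref{it:tail} to each $u_c$ and take a union bound.
With probability at least $0.95$,
\begin{equation}\label{eq:Z}
  \forall c\in P,\qquad
  \sum_{x\in S}w_xZ(x,c)^2=4\Lambda\,\sigma^2(u_c)\le\frac{\eta\Lambda}{Kk}\norm{u_c}^2 .
\end{equation}
Fix a plan.
Since $g(x)$ and $\tilde g(x)$ are minima over the same indices, $\abs{g(x)-\tilde g(x)}\le\max\{\abs{Z(x,c_j)}:x\in T_j\}$.
An index $j$ with $u_{c_j}=0$ contributes nothing, because $Z(\cdot,c_j)=0$.
For the other indices, \eqref{eq:allowed} gives $1/\omega_x\le b_j/\|u_{c_j}\|^2$ on $T_j$.
By \eqref{eq:Z},
\[
  \E_{x\sim\pi}Y(x)^2
  \le\frac1\Lambda\sum_{j=1}^k\sum_{x\in T_j}\frac{w_xZ(x,c_j)^2}{\omega_x}
  \le\frac{\eta}{Kk}\sum_{j=1}^kb_j\le\eta. \qedhere
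\]
\end{proof}

\subsection{Correcting the prediction}\label{sec:correct}

Draw fresh clients $x_1,\dots,x_s$ independently from $\pi$, and query their distances to all of $P$.
Let $\clip(y)$ be the point of $[-1,1]$ nearest to $y$.
We estimate the value of a plan by
\begin{equation}\label{eq:Ghat}
  \hat G:=\sum_{x\in S}w_x\,\tilde g(x)+\frac\Lambda s\sum_{i=1}^s\clip\bigl(Y(x_i)\bigr),
\end{equation}
which can be computed for every plan from the queries made so far.

We need the estimate to be accurate for two families only.
The first is the family of maximal plans.
The second consists of the \emph{aligned} plans, which are those that have the sets $T_j^*$ and the budgets $b_j^*$.

\begin{lemma}\label{lem:uniform}
Condition on the event of Lemma~\ref{lem:variance}.
For a suitable $s=O(k\epsilon^{-1}\log n)$, with probability at least $0.95$, every maximal or aligned plan satisfies $|\hat G-G|\le2\eta\Lambda$.
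\end{lemma}

\begin{proof}
Fix a plan.
Since $\abs{y-\clip(y)}\le y^2$, clipping changes the mean of $Y$ by at most $\eta$.
The variable $\clip(Y)$ has variance at most $\eta$, and it differs from its mean by at most $2$.
By Bernstein's inequality, its sample average deviates from its mean by more than $\eta$ with probability at most
\[
  2\exp\Bigl(-\frac{s\eta^2}{2\eta+4\eta/3}\Bigr)=2e^{-0.3s\eta}.
\]
Outside this event, \eqref{eq:split} and \eqref{eq:Ghat} give $|\hat G-G|\le2\eta\Lambda$.
A maximal plan is determined by its centers and budgets, and an aligned plan by its centers.
The two families thus contain at most $(Kkn)^k+n^k=2^{O(k\log n)}$ plans, and they do not depend on the sample.
A union bound completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}\label{sec:search}

After the queries above, the algorithm enumerates all partitions $T_1,\dots,T_k$ of $S$ (empty parts are allowed) and all budget vectors.
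For each choice it does the following.
\begin{enumerate}[nosep]
\item Among the centers that satisfy \eqref{eq:allowed}, choose $c_1,\dots,c_k$ to minimize $\hat G$.
\item Enlarge the sets $T_j$ to obtain a maximal plan, and record its estimate $\hat G$.
\end{enumerate}
It returns the center set $C$ of the recorded plan with the smallest estimate.
Step~1 is always feasible, because $u_c=0$ for $c\in A$.
Moreover, since the sets $T_j$ are disjoint in step~1, the estimate \eqref{eq:Ghat} is a sum of $k$ terms, and the $j$-th term depends only on $c_j$.
Each center is therefore found by a separate scan of $P$.

\emph{Correctness.}
The events of Section~\ref{sec:preprocess} and of Lemmas~\ref{lem:variance} and~\ref{lem:uniform} all hold with probability at least $0.88$.
Assume that they do, and consider the iteration with the sets $T_j^*$ and the budgets $b_j^*$.
Step~1 minimizes $\hat G$ over the aligned plans, one of which has value $\OPT_S$ by Lemma~\ref{lem:budget}.
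By Lemma~\ref{lem:uniform}, it finds a plan of value at most $\OPT_S+4\eta\Lambda$, and step~2 does not increase this value.
All recorded plans are maximal, so by Lemma~\ref{lem:uniform} again the selected plan has value at most $\OPT_S+8\eta\Lambda$.
Using \eqref{eq:W} and \eqref{eq:scale},
\[
  \cost(C,S)\le\OPT_S+8\eta\Lambda\le(1+24\cdot258\,\eta)\OPT_S\le(1+\epsilon)\OPT_S .
\]
By \eqref{eq:coreset}, $\cost(C,P)\le\frac{(1+\epsilon)^2}{1-\epsilon}\OPT$, and it remains to divide $\epsilon$ by a constant.

\emph{Queries and time.}
The algorithm makes $O(nk)+n(r+s)=O(nk\epsilon^{-1}\log n)$ queries.
By Claim~\ref{cl:known}, all predicted distances are computed in time $O(n\abs{S}r^2)$.
There are at most $k^{\abs{S}}(Kk)^k=2^{\poly(k/\epsilon)}$ iterations, and each takes time $O(nk(\abs{S}+s))$.
The total is $2^{\poly(k/\epsilon)}\,n\log^2n$. \qed

% ==================================================================
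\section{Applications}\label{app:applications}

\paragraph{All distance sums.}
The estimator of Section~\ref{sec:estimator} approximates the closeness centrality of every point.
For general metrics, the corresponding bound is $O(n\epsilon^{-2}\log n)$~\citep{CCK15}.

\begin{corollary}\label{cor:sums}
Given $\epsilon\in(0,1)$ and query access to a distance of negative type on $n\ge2$ points, one can estimate $\cost(c,P)$ within a factor $1\pm\epsilon$ for all $c\in P$, in time $O(n\epsilon^{-1}\log n)$ and with probability at least $1-1/n$.
\end{corollary}

\begin{proof}
If $\epsilon<1/n$, query all pairs.
Otherwise take $Q=P$, a uniformly random anchor, and $r=s=\lceil200/\epsilon\rceil$.
If the anchor has cost zero, then all distances are zero.
Otherwise, by \eqref{eq:anchor}, $f\ge1/20$ everywhere with probability at least $0.9$.
In that case \eqref{eq:triangle} gives $\norm{c}^2\le2f(c)+2\le840f(c)^2$.
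By Claim~\ref{cl:error} and Chebyshev's inequality, a fixed $c$ then has $|\hat f(c)-f(c)|>\epsilon f(c)$ with probability less than $0.1$.
By Claim~\ref{cl:time}, computing all the estimates takes time $O(n/\epsilon)$.
Undo the scaling, repeat $O(\log n)$ times independently, and report the median for each point.
\end{proof}

\paragraph{Kernel medoids.}
A positive semidefinite kernel $\kappa$ defines the distance $d(x,y)=\kappa(x,x)+\kappa(y,y)-2\kappa(x,y)$.
Both $d$ and $\sqrt d$ are of negative type~\citep{Schoenberg38}.
Theorems~\ref{thm:one} and~\ref{thm:many} therefore apply to kernel $k$-means and kernel $k$-median with centers among the data points, with the same bounds on the number of kernel evaluations.

\paragraph{Vectors, sets and rankings.}
If one distance can be evaluated in time $t$, then Theorem~\ref{thm:one} runs in time $O(nt/\epsilon)$.
This gives time $O(nD/\epsilon)$ for Euclidean vectors in dimension $D$, and for sorted sets of size at most $D$ under the Jaccard distance.
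For rankings of $D$ items under the Kendall--tau distance, it gives time $O(nD\epsilon^{-1}\log D)$.

\end{document}
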